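\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\def\mbN{\mathbb{N}}
\def\mbP{\mathbb{P}}
\def\mcL{\mathcal{L}}
\def\mcT{\mathcal{T}}
\def\mcD{\mathcal{D}}
\def\mcP{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\inv}{^{-1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{claim*}{Claim}
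\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Approximate categoricity of randomization pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable first-order theories $T$ for which the theory $(T^R)_P$ of beautiful pairs of randomizations is approximately $\aleph_0$-categorical. They are the $\aleph_0$-categorical, $\aleph_0$-stable theories whose strictly minimal sets are all disintegrated. This proves a conjecture of Hanson and Ibarluc\'ia. For every other stable $T$, there are continuum many separable models up to approximate isomorphism.

We also characterize this class, among all $\aleph_0$-categorical theories, by the approximability of endomorphisms by automorphisms, and we obtain the optimal constant in the counterexamples of Hanson and Ibarluc\'ia.
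\end{abstract}

\maketitle

\section*{Introduction}

All classical theories in this paper are complete, have infinite models, and are written in a countable one-sorted language. Those that are $\aleph_0$-categorical and $\aleph_0$-stable form the class $\mcT$. A strictly minimal set of such a theory is either disintegrated or an affine or projective geometry over a finite field \cite{CHL}. We write $\mcD$ for the class of theories in $\mcT$ where only the first possibility occurs; it was studied in depth by Lachlan \cite{Lac}.

To a stable theory $Q$, classical or metric, one associates the theory $Q_P$ of its beautiful pairs \cite{Poi}. If $T\in\mcT$, then $T_P$ is $\aleph_0$-categorical. The metric analogue is false, but Ben Yaacov, Berenstein and Henson \cite{BBH} conjectured that it holds up to small perturbations of the smaller model of the pair. Hanson and Ibarluc\'ia \cite{HI} refuted this by means of the randomizations $T^R$ of Ben Yaacov and Keisler \cite{BK}. Building on \cite{Iba}, they showed that approximate $\aleph_0$-categoricity of $(T^R)_P$ fails for all $T\in\mcT\setminus\mcD$. They also showed that it holds for the pure set, and for the structures obtained from it by direct products, wreath products, finite index supergroups and bi-interpretations. They left the following open.

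\begin{conjecture}[\cite{HI}]
The theory $(T^R)_P$ is approximately $\aleph_0$-categorical for every $T\in\mcD$.
\end{conjecture}

The positive examples of \cite{HI} are all interpretable in a pure set. Bodirsky, Bodor and Marimon \cite{BBM} have since shown that $\mcD$ contains theories that are not. We prove the conjecture, together with a converse that assumes neither $\aleph_0$-categoricity nor $\aleph_0$-stability.

\begin{theorem*}
Let $T$ be a stable theory. If $T\in\mcD$, then $(T^R)_P$ is approximately $\aleph_0$-categorical. Otherwise, it has $2^{\aleph_0}$ separable models up to approximate isomorphism.
\end{theorem*}

This also answers both parts of \cite[Question~3.11]{HI}, on interpretations and finite covers. Behind the theorem is a description of $\mcD$ in terms of permutation groups, in which even stability is not assumed. By an \emph{endomorphism} we mean an elementary self-embedding.

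\begin{theorem*}
Let $M$ be a countable $\aleph_0$-categorical structure. The theory of $M$ is in $\mcD$ if and only if there is $r\in\mbN$ with the following property: for every endomorphism $h$ there are automorphisms $g_0,g_1,\dots$ such that
\[
|\{i\in\mbN : g_i(a)\neq h(a)\}|\leq r\quad\text{for all }a\in M.
\]
\end{theorem*}

One can take $r$ to be the rank of $M$, and this bound is sharp. The condition turns out to be equivalent to both approximation properties introduced in \cite{HI}. For arbitrary $T\in\mcT$, we also identify the individual endomorphisms that can be approximated (Theorem~\ref{thm:single}).

For $T\in\mcT\setminus\mcD$, the argument of \cite{HI} excludes $\epsilon$-isomorphisms for $\epsilon<1/2n$, where a non-disintegrated set is interpreted on $n$-tuples. We obtain the largest possible constant.

\begin{theorem*}
If $T\in\mcT\setminus\mcD$, then the prime model of $(T^R)_P$ and the separable beautiful pair are not $\epsilon$-isomorphic for any $\epsilon<1$.
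\end{theorem*}

The idea for the conjecture is as follows. An injection of a countable set into itself can be made bijective by modifying it on any prescribed infinite set, and there are infinitely many disjoint sets to choose from. For $T\in\mcD$ we do this in all minimal sets at once. We colour the ``coordinates'' of $M$ so that every colour occurs infinitely often in every minimal set. An endomorphism then agrees with some automorphism on all the elements that avoid a given colour, while each element sees at most $r$ colours.

Section~\ref{s:negative} contains the negative results and Section~\ref{s:positive} the positive ones. They are combined in Section~\ref{s:models}. References to \cite{HI} follow the numbering of the arXiv version.

\section{Preliminaries}

We refer to \cite{BBHU,BU} for continuous logic and metric stability, and to \cite{Pil} for classical stability theory.

\subsection{The distance between two pairs}

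An \emph{elementary pair} of models of an $\mcL$-theory $Q$ consists of models $R\preceq K$. We write it $(K,R)$ and view it as a structure in the language $\mcL_P$, where $P$ names the distance to $R$. The pair is \emph{beautiful} if $R$ is $\aleph_0$-saturated and $K$ realizes all types in finitely many variables over $Rc$, for every finite tuple $c$ from $K$. The theory $Q_P$ consists of the conditions that hold in all beautiful pairs.

\begin{defin}
For elementary pairs $\mcP=(K,R)$ and $\mcP'=(K',R')$, let
\[
\rho(\mcP,\mcP')=\inf\{d_H(\sigma(R),R') : \sigma\colon K\to K'\text{ is an $\mcL$-isomorphism}\},
\]
where $d_H$ is the Hausdorff distance and $\inf\emptyset=\infty$. An isomorphism $\sigma$ with $d_H(\sigma(R),R')\leq\epsilon$ is an \emph{$\epsilon$-isomorphism}. The pairs are \emph{approximately isomorphic} if $\rho(\mcP,\mcP')=0$. The theory $Q_P$ is \emph{approximately $\aleph_0$-categorical} if this holds for any two of its separable models.
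\end{defin}

The function $\rho$ is symmetric and satisfies the triangle inequality.

\subsection{Randomizations and their pairs}

We keep the notation of \cite{HI}. Thus $\Omega=[0,1]$, and $\mu$ is Lebesgue measure on $\Omega$ or its powers. For a Polish space $Z$, the sets $Z^\Omega\subseteq Z^{\Omega^2}$ consist of Borel $Z$-valued maps modulo null sets, the smaller one being formed by the maps that do not depend on the second variable. Elements of $Z$ are identified with constant maps.

If $M$ is a countable model of $T$, then $M^\Omega$ and $M^{\Omega^2}$ are metric structures with distance $d(f,f')=\mu\ev{f\neq f'}$ and predicates $\mbP[\varphi](f)=\mu\ev{\varphi(f)}$. Here $\ev{\cdot}$ is the set where a condition holds. Elements of $\Aut(M)^{\Omega^2}$ and $\End(M)^{\Omega^2}$ act pointwise on $M^{\Omega^2}$, by automorphisms and endomorphisms respectively.

\begin{theorem}[\cite{BK}]
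The structures $M^\Omega$ and $M^{\Omega^2}$ are models of a complete theory $T^R$ that depends only on $T$. This theory eliminates quantifiers, and it is stable if $T$ is.
\end{theorem}

\begin{theorem}[\cite{Iba}; see {\cite[\S1]{HI}}]\label{thm:iba}
Let $M$ be the countable model of $T\in\mcT$.
\begin{enumerate}
\item Each separable model of $(T^R)_P$ is isomorphic to $(M^{\Omega^2},\hat h(M^\Omega))$ for some $\hat h\in\End(M)^{\Omega^2}$. The prime model is $(M^{\Omega^2},M^\Omega)$.
\item There is $N\preceq M$ such that $(M,N)$ is beautiful, and then $(M^{\Omega^2},N^\Omega)$ is the separable beautiful pair of models of $T^R$.
\end{enumerate}
\end{theorem}

We will also need some models of $(T^R)_P$ when $T\notin\mcT$. Given countable models $N\preceq M$ of $T$ and $t\in[0,1]$, put
\[
K_t=\{f\in M^{\Omega^2} : f(\omega,\omega')\in N\text{ for a.e.\ }(\omega,\omega')\text{ with }\omega<t\},\qquad R_t=K_t\cap M^\Omega.
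\]
These sets contain pointwise witnesses for existential formulas and have atomless algebras of events. They are therefore models of $T^R$ \cite[\S2]{BK}. The next statement is proved in the Appendix.

\begin{prop}\label{p:models}
If $T$ is stable and $s\leq t$, then $(K_s,R_t)\models(T^R)_P$.
\end{prop}

\subsection{Coordinates}

Let $T\in\mcT$. We work with imaginaries in a monster model, and treat finite tuples as single imaginaries. We write $\cl{A}=\acl^{\eq}(A)$. Sets of this form are \emph{closed}, and those of the form $\cl{a}$ are \emph{finitely generated}. Types over closed sets are stationary.

A stationary type of $U$-rank $1$ is \emph{minimal}. It is \emph{trivial} if every pairwise independent set of its realizations is independent. Triviality is unaffected by passing to a parallel type or to the type of an interalgebraic element.

\begin{theorem}[\cite{CHL}; see {\cite[Ch.~2]{Pil}}]\label{thm:chl}
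Let $M$ be the countable model of $T\in\mcT$.
\begin{enumerate}
\item Every imaginary has finite $U$-rank.
\item $T$ is one-based: any sets $A$ and $B$ are independent over $\cl{A}\cap\cl{B}$.
\item Let $p$ be a non-trivial minimal type over a finitely generated closed set $D\subseteq M^\eq$. Its realizations in $M^\eq$, modulo interalgebraicity over $D$, form an infinite dimensional affine or projective geometry over a finite field, with closure given by algebraic closure over $D$.
\end{enumerate}
\end{theorem}

The geometries of minimal types over finitely generated closed sets are those of the strictly minimal sets. So $T\in\mcD$ if and only if all minimal types are trivial. By (1), the closed subsets of $\cl{a}$ are finitely generated and satisfy the descending chain condition. Also, every model $M'$ of $T$ realizes all types over finitely generated closed subsets of $M'^{\eq}$, since $M'$ is $\aleph_0$-saturated and types have finite multiplicity.

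We use the coordinatization of \cite{CHL} in the following form.

\begin{defin}
For a finitely generated closed set $J$, let $J^-$ be the closure of the union of its proper closed subsets. We call $J$ a \emph{coordinate} if $J^-\neq J$. In that case $J=\cl{e}$ for every $e\in J\setminus J^-$, and we call $\tp(e/J^-)$ a \emph{type of $J$}.
\end{defin}

Each realization of a type of $J$ generates a coordinate $J'$ with $(J')^-=J^-$. By the first item below, the types of a coordinate are minimal. We say that the coordinate is \emph{trivial} if they are trivial.

\begin{lem}\label{l:coord}
Let $B$ be a closed set.
\begin{enumerate}
\item A coordinate $J\not\subseteq B$ is independent from $B$ over $J^-$. Hence the types of a coordinate are minimal.
\item If $d\notin B$, there is a coordinate $J\subseteq\cl{d}$ with $J^-\subseteq B$ and $J\not\subseteq B$.
\item If $\tp(y/B)$ is minimal and $J\subseteq\cl{By}$ is a coordinate not contained in $B$, then $J$ is trivial if and only if $\tp(y/B)$ is.
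\item If $T\notin\mcD$, then $\cl{a}$ contains a non-trivial coordinate for some element $a$ of the home sort.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $J\cap B\subseteq J^-$, so one-basedness gives the independence. In particular, no non-algebraic extension of a type of $J$ forks.

(2) Take $J$ minimal among the closed subsets of $\cl{d}$ not contained in $B$.

(3) By (1), $U(J/BJ^-)=1$, while $U(J/B)\leq 1$. Hence $J^-\subseteq B$, and a generator of $J$ is interalgebraic with $y$ over $B$.

(4) Let $\tp(y/C)$ be minimal and non-trivial, with $C$ closed. Choose $a_1,\dots,a_m$ in the home sort with $y\in\cl{a_1\dots a_m}$. As long as $y\notin C$, some $a_l$ is outside $C$. We then take $J\subseteq\cl{a_l}$ as in (2) and replace $C$ by $\cl{CJ}$. This lowers $U(a_1\dots a_m/C)$, so at some step $y\in\cl{CJ}\setminus C$. Since $U(J/C)=1$, we get $J\subseteq\cl{Cy}$, and $J$ is non-trivial by (3).
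\end{proof}

\begin{defin}
An elementary extension $M\succeq N$ is \emph{disintegrated} if every minimal type over $N$ that is realized in $M^\eq$ is trivial.
\end{defin}

For $T\in\mcD$, all elementary extensions are disintegrated.

\section{Obstructions to approximate isomorphism}\label{s:negative}

For countable models $N\preceq M$ of an arbitrary theory $T$, we put
\[
\delta(M,N)=\rho\big((M^{\Omega^2},N^\Omega),(M^{\Omega^2},M^\Omega)\big)\in[0,1].
\]

\subsection{From isomorphisms to random automorphisms}

The first lemma is a small part of the description of $\Aut(M^{\Omega^2})$ in \cite{Iba}.

\begin{lem}\label{l:k}
For every $\sigma\in\Aut(M^{\Omega^2})$ there is $\hat k\in\Aut(M)^{\Omega^2}$ such that $\sigma(a)=\hat k(a)$ for all $a\in M$, and
\[
\mu\ev{f\notin\hat k(N)}\leq d(f,\sigma(N^\Omega))\quad\text{for all }f\in M^{\Omega^2}.
\]
\end{lem}
\begin{proof}
Define $\hat k(\xi)(a)=\sigma(a)(\xi)$. As $\sigma$ preserves the predicates $\mbP[\varphi]$, the map $\hat k(\xi)$ is elementary for almost every $\xi$. For $S\subseteq M$ we have
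\[
\mu\ev{f\in\hat k(S)}=\sum_{a\in S}\mu\ev{f=\sigma(a)}=\sum_{a\in S}\mu\ev{\sigma\inv(f)=a}=\mu\ev{\sigma\inv(f)\in S}.
\]
Taking $S=M$ and $f$ constant, we see that $\hat k(\xi)$ is almost surely onto. Taking $S=N$, we get $\mu\ev{f\notin\hat k(N)}\leq d(\sigma\inv(f),N^\Omega)$.
\end{proof}

\begin{lem}\label{l:tau}
If $\delta(M,N)<\epsilon$, there is a random automorphism $\tau$ of $M$ such that
\[
\Pr(\tau a\neq a)\leq 2\epsilon\ \text{ for all }a\in N,\qquad \Pr(\tau b\notin N)\leq\epsilon\ \text{ for all }b\in M.
\]
\end{lem}
\begin{proof}
Choose $\sigma$ with $d_H(\sigma(N^\Omega),M^\Omega)<\epsilon$, and let $\hat k$ be as in Lemma~\ref{l:k}. On the probability space $\Omega^3$, define
\[
\tau(\omega,s,t)=\hat k(\omega,t)\inv\,\hat k(\omega,s).
\]
Given $a\in N$, there is $f\in M^\Omega$ with $d(\hat k(a),f)<\epsilon$. Off a set of measure $2\epsilon$ we have $\hat k(\omega,s)(a)=f(\omega)=\hat k(\omega,t)(a)$, and so $\tau a=a$.

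Given $b\in M$ and $s\in\Omega$, the map $f_s(\omega)=\hat k(\omega,s)(b)$ belongs to $M^\Omega$. Hence $\mu\ev{f_s\notin\hat k(N)}<\epsilon$. Integrating over $s$ gives the second inequality.
\end{proof}

\subsection{Affine and projective geometries}

The next lemma isolates the averaging argument of \cite[Thm.~2.1]{HI}. A closed subset $Y$ of a geometry has \emph{codimension at least $j$} if there are $j$ points independent over $Y$. We allow $Y=\emptyset$.

\begin{lem}\label{l:density}
Let $X$ be a countably infinite affine or projective geometry over a finite field. If $Y$ is a random closed subset of $X$ that almost surely has codimension at least $j$, then $\inf_{x\in X}\Pr(x\in Y)\leq 2^{-j}$.
\end{lem}
\begin{proof}
Write $X$ as an increasing union of non-empty finite closed sets $X_n$. Almost surely, for large $n$ the set $X_n$ contains $j$ points independent over $Y$, and then $|Y\cap X_n|\leq 2^{-j}|X_n|$. By the reverse Fatou lemma,
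\[
\inf_{x\in X}\Pr(x\in Y)\leq\limsup_n\mathbb{E}\,\frac{|Y\cap X_n|}{|X_n|}\leq 2^{-j}.\qedhere
\]
\end{proof}

To lose nothing in the constant, we apply this to a geometry each of whose points is algebraic over a single element of $M$.

\begin{theorem}\label{thm:one}
Let $T\in\mcT\setminus\mcD$, and let $(M,N)$ be a beautiful pair of countable models of $T$. Then $\delta(M,N)=1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:coord}(4), there are $a\in M$ and a non-trivial coordinate $J\subseteq\cl{a}$. Let $p$ be a type of $J$, and let $X$ be its geometry in $M^\eq$. For $x\in X$, pick a realization $e_x\in M^\eq$ of $p$ representing $x$. Then $J^-\subseteq\cl{e_x}$, and by $\aleph_0$-saturation there is $a_x\in M$ with $e_x\in\cl{a_x}$.

Let $\sigma\in\Aut(M^{\Omega^2})$, and take $\hat k$ as in Lemma~\ref{l:k}. For $\xi\in\Omega^2$, put
\[
N_\xi=\hat k(\xi)(N),\qquad Y_\xi=\{x\in X : e_x\in N_\xi^\eq\}.
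\]
If $Y_\xi$ is non-empty, then $J^-\subseteq N_\xi^\eq$, so $Y_\xi$ is closed. Moreover, since $(M,N_\xi)$ is beautiful, $M^\eq$ then contains an infinite Morley sequence of $p$ over $N_\xi$. So in all cases $Y_\xi$ is a closed set of infinite codimension, and Lemma~\ref{l:density} gives $\inf_x\mu\{\xi : x\in Y_\xi\}=0$. As $a_x\in N_\xi$ implies $x\in Y_\xi$, we obtain
\[
\sup_x d(a_x,\sigma(N^\Omega))\geq\sup_x\mu\ev{a_x\notin\hat k(N)}=1.\qedhere
\]
\end{proof}

\begin{prop}\label{p:single}
Let $N\preceq M$ be countable models of $T\in\mcT$. If $\delta(M,N)=0$, then the extension is disintegrated.
\end{prop}
\begin{proof}
Suppose $M^\eq$ realizes a non-trivial minimal type over $N$. This type is the non-forking extension of a stationary type $p$ over some $d\in N^n$. Let $X$ be the geometry of $p$ in $M^\eq$. The points represented in $N^\eq$ form a proper closed subset $Y$. There is $m$ such that each realization of $p$ in $M^\eq$ is definable over an $m$-tuple from $M$.

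Let $\epsilon>0$, and take $\tau$ as in Lemma~\ref{l:tau}. If $\tau$ fixes $d$, it acts on $X$ and we put $Y_\tau=\tau\inv(Y)$. Otherwise we put $Y_\tau=\emptyset$. Then $Y_\tau$ has codimension at least $1$, but $\Pr(x\in Y_\tau)\geq 1-(2n+m)\epsilon$ for every $x\in X$. For small $\epsilon$ this contradicts Lemma~\ref{l:density}.
\end{proof}

\subsection{Counting types}

We now show that $\aleph_0$-stability is necessary. The key point is that an automorphism fixing infinitely many terms of a convergent sequence also fixes the canonical base of its limit.

\begin{theorem}\label{thm:stable}
Let $T$ be any theory, and let $\delta(T)$ be the supremum of $\delta(M,N)$ over all countable models $N\preceq M$ of $T$.
\begin{enumerate}
\item If $\delta(T)=0$, then $T$ is stable.
\item If $T$ is stable and $\delta(T)<1/9$, then $T$ is $\aleph_0$-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
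Fix a countable $N\models T$ and $\epsilon>\delta(T)$. For each $q\in S_1(N)$, choose a countable $M_q\succeq N$ containing a realization $b_q$ of $q$. Let $\tau_q$ be given by Lemma~\ref{l:tau} for $(M_q,N)$, and define $m_q\in\ell^1(N)$ by
\[
m_q(u)=\Pr(\tau_qb_q=u).
\]

Suppose that $q,q'\in S_1(N)$ have different restrictions to a set $C\subseteq N^\eq$. Suppose also that each of $\tau_q$, $\tau_{q'}$ fixes $C$ pointwise with probability at least $1-\eta$. If $Z\subseteq N$ is the set of realizations of $q|C$, then $m_q(Z)\geq 1-\epsilon-\eta$ and $m_{q'}(Z)\leq\eta$. Hence
\begin{equation}\label{eq:sep}\tag{$*$}
\|m_q-m_{q'}\|_1\geq 1-\epsilon-2\eta.
\end{equation}

(1) Let $\varphi(x,y)$ be a formula with $|x|=1$ and $|y|=n$, and take $\epsilon<1/(4n+1)$. If $q$ and $q'$ disagree on an instance $\varphi(x,c)$, then \eqref{eq:sep} applies with $C=c$ and $\eta=2n\epsilon$. Since $\ell^1(N)$ is separable, there are only countably many $\varphi$-types over $N$. As $N$ and $\varphi$ were arbitrary, $T$ is stable.

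(2) Take $\epsilon<1/9$. We claim that, for any $q,p\in S_1(N)$, the automorphism $\tau_q$ fixes $\Cb(p)$ pointwise with probability at least $1-2\epsilon$.

Choose $y_j\in N$ with $\tp(y_j/N)\to p$. Every limit point of the sequence $\tp(y_j/M_q)$ is a coheir of $p$. By stability, this sequence therefore converges to the non-forking extension $\tilde p$ of $p$. By the reverse Fatou lemma, with probability at least $1-2\epsilon$ the map $\tau_q$ fixes infinitely many terms $y_j$. In that case it fixes $\tilde p$, and hence every element of $\Cb(\tilde p)=\Cb(p)$. This proves the claim.

Now let $q\neq q'$ and $C=\Cb(q)\cup\Cb(q')$. Each of the two types is the unique non-forking extension of its restriction to $C$, so these restrictions differ. By the claim, \eqref{eq:sep} holds with $\eta=4\epsilon$, giving $\|m_q-m_{q'}\|_1\geq 1-9\epsilon>0$. By separability, $S_1(N)$ is countable.
\end{proof}

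\section{Extending endomorphisms from large sets}\label{s:positive}

We first recall the two approximation properties of \cite[\S3]{HI}.

\begin{defin}
Let $M$ be a countable structure.
\begin{enumerate}
\item An endomorphism $h$ is \emph{approximable by automorphisms} if, for each $\epsilon>0$, some finite sequence $g_0,\dots,g_{n-1}\in\Aut(M)$ satisfies $|\{i<n : g_i(a)\neq h(a)\}|<\epsilon n$ for all $a\in M$. If this is true of every $h$, then $M$ has \emph{approximable endomorphisms}.
\item $M$ has \emph{approximable random endomorphisms} if, for each $\hat h\in\End(M)^{\Omega^2}$ and $\epsilon>0$, some $\hat g\in\Aut(M)^{\Omega^2}$ satisfies $d(\hat g(f),\hat h(f))<\epsilon$ for all $f\in M^\Omega$.
\end{enumerate}
\end{defin}

In (2), the map $\hat g$ is an $\epsilon$-isomorphism from $(M^{\Omega^2},M^\Omega)$ to $(M^{\Omega^2},\hat h(M^\Omega))$. In (1), setting $\hat g(\omega,\omega')=g_{\lfloor n\omega'\rfloor}$ gives such a map for the constant $\hat h=h$. Thus $\delta(M,h(M))=0$ whenever $h$ is approximable by automorphisms \cite[Prop.~3.2]{HI}.

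For the rest of the section, $M$ is the countable model of some $T\in\mcT$, and $r$ is the largest $U$-rank of an element of $M$. The following lemma is a form of the total triviality of trivial one-based theories, due to Goode \cite{Goo}. We include a proof.

\begin{lem}\label{l:prime}
If $J$ is a trivial coordinate and $J\subseteq\cl{A}$, then $J\subseteq\cl{a}$ for some $a\in A$. Moreover, for any $d$, the set $\cl{d}$ contains at most $U(d)$ trivial coordinates.
\end{lem}
\begin{proof}
By finite character and induction, we may assume that $A=\{a,b\}$. Suppose $J=\cl{e}$ is contained in neither $\cl{a}$ nor $\cl{b}$, and put $C=\cl{J^-a}\cap\cl{J^-b}$. By Lemma~\ref{l:coord}(1), $e$ lies in neither $\cl{Ca}$ nor $\cl{Cb}$. So $\tp(e/C)$ is minimal and trivial. By one-basedness, $a$ and $b$ are independent over $C$.

Take realizations $(a_i)_{i<n}$ of $\tp(a/C)$ and $(b_j)_{j<n}$ of $\tp(b/C)$, jointly independent over $C$. By stationarity, there are $e_{ij}$ with $a_ib_je_{ij}\equiv_C abe$. If $j\neq j'$, then $e_{ij}$ and $e_{i'j'}$ are independent over $Ca_i$. As $e_{ij}\notin\cl{Ca_i}$, it follows that $e_{ij}\notin\cl{Ce_{i'j'}}$. The case $i\neq i'$ is symmetric. The $e_{ij}$ are thus pairwise independent over $C$, and so independent. They are algebraic over $C$ together with the $a_i$ and $b_j$, whence
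\[
n^2\leq n\big(U(a/C)+U(b/C)\big).
\]
This is false for large $n$.

For the last assertion, let $J_1,\dots,J_m$ be distinct trivial coordinates in $\cl{d}$, ordered so that none is contained in an earlier one. By the first part, $J_k\not\subseteq\cl{J_1\dots J_{k-1}}$ for each $k$. Hence $m\leq U(d)$.
\end{proof}

\begin{lem}\label{l:sets}
There are closed sets $A_i\subseteq M^\eq$, $i\in\mbN$, with the following properties.
\begin{enumerate}
\item Each $a\in M$ belongs to all but at most $r$ of the $A_i$.
\item Let $M'\succeq M$ and $c\in M'^{\eq}$. If $p$ is a type of a trivial coordinate $J$ with $J^-\subseteq M'^{\eq}$, then $p$ has a realization in $M'^{\eq}\setminus\cl{A_ic}$.
\item If $D\subseteq A_i$ is closed, $y\in M^\eq$, and $\tp(y/D)$ is minimal and non-trivial, then $y\in A_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Pi$ be the set of types of trivial coordinates $J$ with $J^-\subseteq M^\eq$. Each $p\in\Pi$ has infinitely many independent realizations in $M^\eq$, and these generate distinct coordinates. Since $p$ is determined by any of its realizations, $\Pi$ is countable.

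List the pairs $(p,i)\in\Pi\times\mbN$ in a sequence, each pair appearing infinitely often. At a step labelled $(p,i)$, give colour $i$ to a still uncoloured coordinate generated by a realization of $p$ in $M^\eq$. Then put
\[
A_i=\{d\in M^\eq : \cl{d}\text{ contains no coordinate of colour }i\}.
\]
Only trivial coordinates are coloured, and each receives at most one colour. By Lemma~\ref{l:prime}, the sets $A_i$ are closed and satisfy (1). Item (3) follows from Lemma~\ref{l:coord}(3).

For (2), recall that $\cl{c}$ contains only finitely many trivial coordinates. So $p$ has a realization $e\in M'^{\eq}$ outside $\cl{c}$, and if $J^-\subseteq M^\eq$ we can choose it so that $\cl{e}$ has colour $i$. If instead $J^-\not\subseteq M^\eq$, then $e\notin M^\eq$, because $J^-\subseteq\cl{e}$. In both cases $e\notin A_i$. By Lemma~\ref{l:prime}, $e\notin\cl{A_ic}$.
\end{proof}

We fix such sets $A_i$. They do not depend on the extension in the next statement.

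\begin{prop}\label{p:extend}
Let $M'$ be a countable disintegrated extension of $M$. For each $i$ there is an isomorphism $M\to M'$ that fixes $A_i$ pointwise.
\end{prop}
\begin{proof}
Write $A=A_i$, and let $M_1,M_2$ be $M,M'$ in either order. Consider elementary bijections $f\colon B_1\to B_2$ fixing $A$ pointwise, where $B_j=\cl{Ac_j}$, $c_j\in M_j^\eq$ and $f(c_1)=c_2$. The identity of $A$ is such a map. By back-and-forth, it suffices to extend any such $f$ to a map of the same kind defined at a given $d\in M_1$.

By Lemma~\ref{l:coord}(2) and induction on $U(d/B_1)$, it is enough to extend $f$ to a coordinate $J=\cl{e}\subseteq M_1^\eq$ with $J^-\subseteq B_1$ and $e\notin B_1$. Let $p=\tp(e/J^-)$. We only need a realization $e_2\in M_2^\eq\setminus B_2$ of $f(p)$. Indeed, $p$ is minimal, so $f\cup\{(e,e_2)\}$ is then elementary, and it extends to the algebraic closures.

If $J$ is trivial, Lemma~\ref{l:sets}(2) provides $e_2$. This completes the proof when $T\in\mcD$.

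Suppose $J$ is non-trivial. Enlarging $c_1$ inside $B_1$, and $c_2$ accordingly, we may assume that $J^-\subseteq\cl{c_1}$. Choose a realization $e_2\in M_2^\eq\setminus\cl{c_2}$ of $f(p)$. We show that $e_2\notin B_2$. Otherwise, $e'=f\inv(e_2)$ lies in $B_1$ and has the same type as $e$ over $\cl{c_1}$. Put
\[
D=\cl{c_1}\cap A,\qquad \cl{y}=\cl{c_1e'}\cap A.
\]
By one-basedness, $c_1e'$ is independent from $A$ over $y$, so $e'\in\cl{c_1y}$. Thus $y$ and $e'$ are interalgebraic over $c_1$. Also, $y$ is independent from $c_1$ over $D$. Therefore $\tp(y/D)$ is minimal and non-trivial.

Take $y'$ with $ey'\equiv_{\cl{c_1}}e'y$. Then $y'\in\cl{c_1e}\subseteq M_1^\eq$, and $y'$ realizes $\tp(y/D)$. Since $M_1$ is a disintegrated extension of $M$, we must have $y'\in M^\eq$. By Lemma~\ref{l:sets}(3), $y'\in A$. But then $e\in\cl{c_1y'}\subseteq B_1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:single}
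For $T\in\mcT$ and $h\in\End(M)$, the following are equivalent.
\begin{enumerate}
\item $M$ is a disintegrated extension of $h(M)$.
\item For each $i$, some $g_i\in\Aut(M)$ agrees with $h$ on $A_i\cap M$.
\item $h$ is approximable by automorphisms.
\item $\delta(M,h(M))=0$.
\end{enumerate}
In this case, $|\{i\in\mbN : g_i(a)\neq h(a)\}|\leq r$ for every $a\in M$.
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), use $h$ to identify $M$ with $h(M)$ and apply Proposition~\ref{p:extend}. By Lemma~\ref{l:sets}(1), item (2) implies the final assertion, and hence (3). We noted above that (3) implies (4). Finally, (4)$\Rightarrow$(1) is Proposition~\ref{p:single}.
\end{proof}

\begin{rem}
The bound $r$ is attained. Let $M=S^r$, for a countably infinite set $S$, with the equalities between components as relations. Let $h$ be induced by a non-surjective injection of $S$. Each $g_i$ is induced by a permutation of $S$, which differs from that injection at some $s_i$. Then $a=(s_0,\dots,s_{r-1})$ satisfies $g_i(a)\neq h(a)$ for all $i<r$.
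\end{rem}

We can now prove the conjecture.

\begin{theorem}\label{thm:conj}
If $T\in\mcD$, then $M$ has approximable random endomorphisms, and $(T^R)_P$ is approximately $\aleph_0$-categorical.
\end{theorem}
\begin{proof}
Let $\hat h\in\End(M)^{\Omega^2}$ and $n\geq 1$. Consider the Borel set
\[
E=\big\{((\omega,\omega'),g)\in\Omega^2\times\Aut(M) : g\text{ and }\hat h(\omega,\omega')\text{ agree on }A_{\lfloor n\omega'\rfloor}\cap M\big\}.
\]
All extensions are disintegrated, so $E$ projects onto $\Omega^2$ by Theorem~\ref{thm:single}. By the Jankov--von Neumann theorem \cite[\S18.A]{Kec}, $E$ contains the graph of a Lebesgue measurable map. This map defines an element $\hat g\in\Aut(M)^{\Omega^2}$.

For $f\in M^\Omega$, the functions $\hat g(f)$ and $\hat h(f)$ agree at almost every $(\omega,\omega')$ with $f(\omega)\in A_{\lfloor n\omega'\rfloor}$. For each $\omega$, this condition fails on a set of $\omega'$ of measure at most $r/n$, by Lemma~\ref{l:sets}(1). Hence
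\[
d(\hat g(f),\hat h(f))\leq r/n\quad\text{for all }f\in M^\Omega.
\]
This proves the first assertion. By Theorem~\ref{thm:iba}(1), every separable model of $(T^R)_P$ is then approximately isomorphic to $(M^{\Omega^2},M^\Omega)$.
\end{proof}

\section{The number of separable models}\label{s:models}

We now derive the remaining statements of the introduction.

\begin{theorem}\label{thm:char}
Let $T$ be $\aleph_0$-categorical, with countable model $M$. The following are equivalent.
\begin{enumerate}
\item $T\in\mcD$.
\item There is $r\in\mbN$ such that, for each $h\in\End(M)$, some sequence $g_0,g_1,\dots$ of automorphisms satisfies $|\{i : g_i(a)\neq h(a)\}|\leq r$ for all $a\in M$.
\item $M$ has approximable endomorphisms.
\item $M$ has approximable random endomorphisms.
\item $\delta(M,N)=0$ for every $N\preceq M$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:single} and~\ref{thm:conj}, (1) implies (2) and (4). Clearly (2) implies (3). Every $N\preceq M$ is the image of an endomorphism, so each of (3) and (4) implies (5). If (5) holds, then $\delta(T)=0$, so $T\in\mcT$ by Theorem~\ref{thm:stable}. Then $T\in\mcD$ by Theorem~\ref{thm:one}.
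\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be stable. If $T\in\mcD$, then $(T^R)_P$ has exactly one separable model up to approximate isomorphism. Otherwise it has $2^{\aleph_0}$.

If $T\in\mcT\setminus\mcD$, there are moreover separable models $\mcP_t$, $t\in[0,1]$, such that $\mcP_0$ is prime, $\mcP_1$ is beautiful, and $\rho(\mcP_s,\mcP_t)=|s-t|$.
\end{theorem}
\begin{proof}
The case $T\in\mcD$ is Theorem~\ref{thm:conj}. In any case there are at most $2^{\aleph_0}$ separable models up to isomorphism.

Suppose $T$ is not $\aleph_0$-categorical, and let $p\in S_n(\emptyset)$ be non-isolated. Choose countable models $N\preceq M$ such that $N$ omits $p$ and $M$ realizes it. Then
\[
\sup_{f\in K_t^n}\ \inf_{\varphi\in p}\mbP[\varphi](f)=1-t,
\]
so the structures $K_t$ are pairwise non-isomorphic. By Proposition~\ref{p:models}, the pairs $(K_t,R_t)$ are models of $(T^R)_P$, and no two of them are approximately isomorphic.

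Suppose $T$ is $\aleph_0$-categorical and not in $\mcD$. By Theorem~\ref{thm:char}, there are countable $N\preceq M$ with $\delta(M,N)>0$. The pairs $\mcP_t=(M^{\Omega^2},R_t)$ are models of $(T^R)_P$, by Proposition~\ref{p:models}. They satisfy
\[
\rho(\mcP_s,\mcP_t)\leq d_H(R_s,R_t)\leq|s-t|,\qquad\rho(\mcP_0,\mcP_1)=\delta(M,N).
\]
So $t\mapsto\rho(\mcP_0,\mcP_t)$ is continuous and non-constant, and it takes $2^{\aleph_0}$ values. Models giving different values are not approximately isomorphic.

Finally, if $T\in\mcT\setminus\mcD$, take $(M,N)$ beautiful. Then $\rho(\mcP_0,\mcP_1)=1$ by Theorem~\ref{thm:one}, and the triangle inequality forces $\rho(\mcP_s,\mcP_t)=|s-t|$.
\end{proof}

\begin{cor}
The class of $T\in\mcT$ for which $(T^R)_P$ is approximately $\aleph_0$-categorical is closed under interpretations and under finite covers.
\end{cor}
\begin{proof}
This class is $\mcD$, whose closure properties are well known; we recall the reasons. Both operations preserve $\mcT$.

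A theory in $\mcT\setminus\mcD$ interprets, with parameters, the additive group of an infinite vector space. A theory in $\mcD$ interprets no infinite group. Indeed, let $x,y$ be independent generics of such a group over a closed set $C$. Their product is independent from each of them over $C$. But by Lemma~\ref{l:prime}, a coordinate $J\subseteq\cl{x\cdot y}$ with $J\not\subseteq C$ lies in $\cl{Cx}$ or in $\cl{Cy}$, which is absurd. So $\mcD$ is closed under interpretations.

A finite cover of $M$ is algebraic over $M$ and induces no new structure on it. Each of its minimal types is therefore non-orthogonal to a minimal type of $M^\eq$, and is trivial if the theory of $M$ is in $\mcD$.
\end{proof}

Two matters remain open. If $T$ is $\aleph_0$-categorical and stable but not $\aleph_0$-stable, we have shown only that $\delta(T)\geq 1/9$. Also, our positive results rest on Theorem~\ref{thm:chl}, and so do not apply to randomizations of metric theories.

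\begin{question}\
\begin{enumerate}
\item Is $\delta(T)=1$ for every $\aleph_0$-categorical theory $T\notin\mcD$?
\item For which stable metric theories $Q$ is $(Q^R)_P$ approximately $\aleph_0$-categorical?
\end{enumerate}
\end{question}

\section*{Appendix}

We prove Proposition~\ref{p:models}. The idea is that in a stable theory types are uniform limits of averages of realized types (compare \cite{BI}), and that such averages can be realized using the second coordinate of $\Omega^2$. Write $(K,R)=(K_s,R_t)$. This is an elementary pair, by quantifier elimination.

\begin{claim*}
Let $b_0,\dots,b_{n-1}\in K$, and let $c$ be a finite tuple from $K$. There is $f\in K$ such that, for every formula $\varphi$ and every tuple $y$ from $R$,
\[
\mbP[\varphi](f,c,y)=\frac1n\sum_{i<n}\mbP[\varphi](b_i,c,y).
\]
\end{claim*}
\begin{proof}
The level sets of $(b_0,\dots,b_{n-1},c)$ form a countable Borel partition of $\Omega^2$. Cut each level set $Z$ into Borel pieces $Z_0,\dots,Z_{n-1}$ whose sections above each $\omega$ all have the same measure. This can be done with the Borel function $(\omega,\omega')\mapsto\mu(Z_\omega\cap[0,\omega'])$, where $Z_\omega$ is the section of $Z$ above $\omega$. Let $f$ equal $b_i$ on each piece $Z_i$, so that $f\in K$. The $b_i$, $c$ and $y$ are all constant on every section $Z_\omega$, and the equality follows from Fubini's theorem.
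\end{proof}

Let $(K^*,R^*)$ be an $\aleph_1$-saturated elementary extension of $(K,R)$. It suffices to show that this pair is beautiful. Quantification over the smaller model is expressible in $\mcL_P$. Hence the claim holds in $(K^*,R^*)$ for any finite set of formulas $\varphi$, up to an arbitrarily small error that is uniform in $y$.

The model $R^*$ is $\aleph_1$-saturated. Let $c$ be a finite tuple from $K^*$, and let $p\in S_1(R^*c)$. Extend $p$ to a type $p'$ over $K^*$. By stability, $p'$ is definable over a separable elementary substructure $L$, and $K^*$ contains a Morley sequence $(b_i)_{i\in\mbN}$ of $p'|L$. Again by stability, for each $\varphi$ and $\epsilon>0$ there is a bound, independent of $y\in R^*$, on the number of $i$ for which $\mbP[\varphi](b_i,c,y)$ differs from $\mbP[\varphi](x,c,y)^p$ by more than $\epsilon$. Therefore
\[
\epsilon_{\varphi,n}\coloneqq\sup_{y\in R^*}\Big|\mbP[\varphi](x,c,y)^p-\frac1n\sum_{i<n}\mbP[\varphi](b_i,c,y)\Big|\longrightarrow 0\quad(n\to\infty).
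\]
Consider the following conditions on $x$, for all $\varphi$ and $n$:
\[
\sup_{y\in P}\Big|\mbP[\varphi](x,c,y)-\frac1n\sum_{i<n}\mbP[\varphi](b_i,c,y)\Big|\leq\epsilon_{\varphi,n}.
\]
They involve countably many parameters. Any finitely many of them are approximately satisfiable, by the claim applied to $b_0,\dots,b_{m-1}$ with $m$ large. So they are all satisfied by some $f\in K^*$. Letting $n\to\infty$ and using quantifier elimination, we see that $f$ realizes $p$. Types in several variables are realized one variable at a time. Thus $(K^*,R^*)$ is beautiful, and $(K,R)\models(T^R)_P$.\qed

\end{document}
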